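\documentclass[runningheads]{llncs}

\usepackage[T1]{fontenc}
\usepackage{parskip}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{enumitem}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage[bookmarks=false]{hyperref}
\SetKwInput{KwInput}{Input}
\DontPrintSemicolon

\newcommand{\Opt}{\mathrm{OPT}}
\newcommand{\SLPN}{\mathrm{SLPN}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adv}{adv}
\DeclareMathOperator{\anc}{anc}
\newenvironment{proofof}[1]{\par\noindent\textit{Proof of #1.}\ }{\hfill\qed\par}

\title{Tight Bounds for Common Integer Partitions of Many Multisets via a Layered Greedy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Tight Bounds for Common Integer Partitions of Many Multisets}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
We give a polynomial-time $\frac{k+1}{2}$-approximation algorithm for the Minimum Common Integer Partition problem on $k$ multisets. The best previous ratio for large $k$ was $0.5625k$ and dates from 2006. If each multiset has at most $n$ elements and $k\geq n^\gamma$, we achieve $(\frac13+o(1))k$ for every $\gamma>0$ and $(\frac14+o(1))k$ for every $\gamma>\frac12$. These two ratios come from the Layered Greedy Algorithm, which writes input numbers as short signed sums over a small dictionary. Under the sparse LPN assumption, they are optimal for $0<\gamma<\frac12$ and $\frac12<\gamma<\frac34$, respectively. The same assumption excludes the ratio $(\frac13-\epsilon)k$ for every fixed $k$, so that the best possible ratio is $\Theta(k)$.
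\end{abstract}

\section{Introduction}\label{sec:intro}
The Minimum Common Integer Partition problem (MCIP) was posed by Chen, Liu, Liu and Jiang \cite{CLLJ} in 2006, motivated by ortholog assignment and DNA fingerprint assembly. An instance consists of $k\geq2$ multisets $X_1,\ldots,X_k$ of positive integers, each with at most $n$ elements and with the same sum $W$. We call these elements \emph{items}. A solution is a multiset $P$ of positive integers, called \emph{parts}, together with a division of $P$, for every $i$, into groups whose sums are the items of $X_i$. We seek a solution with as few parts as possible. Dividing by $W$ and allowing real parts gives the problem of coupling $k$ distributions with the smallest support. Our proofs never use that the optimum is integral, so all results apply to that problem as well.

MCIP is APX-hard already for $k=2$, and Chen et al.\ \cite{CLLJ} gave the ratios $\frac54$ for $k=2$ and roughly $k-\frac13$ in general. Woodruff \cite{Woo} exploited numbers that occur in several multisets and reached $0.614k$, which Zhao, Zhang and Jiang \cite{ZZJ} lowered to $0.5625k$ (both up to lower-order terms). Lin and Tong \cite{LT} obtained $0.6k$ for even $k$ and $0.6k+0.4$ for odd $k$. Recently, Wang \cite{Wan} gave approximation schemes for coupling arbitrarily many distributions with minimum R\'enyi entropy of any positive rational order. The support size corresponds to order zero, for which that paper shows a constant gap. As far as we know, no lower bound growing with $k$ has been proved under any assumption. It was thus open whether a ratio of $o(k)$, or even a constant ratio, can be achieved.

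We lower the leading constant to $\frac12$ for all $k$, and to $\frac13$ once $k$ is a power of $n$. We also show that $\frac13$ cannot be beaten for fixed $k$ or for small powers, unless sparse noisy linear equations can be told apart from random ones. To explain the algorithms, recall that a trivial solution spends one part per item. Within one multiset the groups are disjoint, so
\begin{equation}\label{eq:large}
\#\{\text{items made of at least $d$ parts of the optimum}\}\leq \frac kd\cdot\Opt\;.
\end{equation}
For a ratio close to $k/d$, it is therefore enough to obtain all other items almost for free. Items made of one part show up as repeated numbers, and we handle them by solving a knapsack problem (Section~\ref{sec:knapsack}). Items made of two parts are the edges of an unknown graph with $\Opt$ vertices. If there are many of them, this graph has short even cycles $e_1,\ldots,e_{2\ell}$, and the sizes of the items on such a cycle satisfy
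\begin{equation}\label{eq:cycle}
w(e_1)=w(e_2)-w(e_3)+\dots+w(e_{2\ell})\;.
\end{equation}
Identities of this form can be found without knowing the graph.

They save parts only if their right-hand sides come from a small set of items, and if items of the same multiset use disjoint right-hand sides. The greedy algorithm of Section~\ref{sec:greedy} achieves both. In Section~\ref{sec:parts}, we turn the signed sums into positive parts of total size $W$. The resulting bounds are combined in Section~\ref{sec:ratio}.

\begin{theorem}\label{thm:upper}
MCIP has deterministic polynomial-time approximation algorithms with the following ratios.
\begin{enumerate}[label=(\alph*)]
\item $\frac{k+1}{2}$ on all instances.
\item $\frac kd+O(k^{1-c})$ on instances with $k\geq n^\gamma$, for every fixed integer $d\geq3$ and every fixed $\gamma>\frac{d-3}{2}$. Here $c=c(d,\gamma)>0$.
\end{enumerate}
\end{theorem}
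Part (a) improves on the asymptotic ratio of \cite{ZZJ}, and on the ratios of \cite{LT} for $k=3$ and all $k\geq5$.

Our lower bounds rest on sparse learning parity with noise (LPN), an assumption that goes back to Feige \cite{Fei} and Alekhnovich \cite{Ale} and is widely used in cryptography \cite{ABW,DJ}. The hypothesis $\SLPN(d,\beta)$ says that $N^{1+\beta}$ random parities, each of $d$ out of $N$ secret bits, look random if each is flipped with probability $N^{-\beta}$. We state it precisely in Section~\ref{sec:lower}. The polynomial-time attacks we know of need $\beta\geq \frac d2-1$ or $\beta\geq1-\frac1d$; see \cite{CSZ,DJ}.

\begin{theorem}\label{thm:lower}
Assume $\SLPN(d,\beta)$ and let $\epsilon>0$. Then no randomized polynomial-time algorithm approximates MCIP within $(1-\epsilon)\frac kd$. This holds for every fixed $k$, and also on instances with $k\geq n^\gamma$ for every fixed $\gamma\in(0,\beta)$.
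\end{theorem}
A single valid pair $(d,\beta)$ thus implies that the best ratio is $\Theta(k)$. When there are many multisets, the two theorems also determine the constant.

\begin{corollary}\label{cor:tight}
Assume $\SLPN(3,\beta)$ for all $\beta<\frac12$ and $\SLPN(4,\beta)$ for all $\beta<\frac34$. On instances with $k\geq n^\gamma$, the best polynomial-time ratio is $(\frac13\pm o(1))k$ if $0<\gamma<\frac12$, and $(\frac14\pm o(1))k$ if $\frac12<\gamma<\frac34$.
\end{corollary}

\subsection{Preliminaries}\label{sec:prelim}
We treat equal elements of a multiset as distinct objects. Let $I$ be the set of all items and $M\coloneqq|I|\leq kn$. An item $e\in X_i$ has \emph{size} $w(e)$ and \emph{color} $\chi(e)\coloneqq i$. Logarithms are binary, and $1$ counts as a power of two. We fix an optimum solution $P^*$ and write $P^*(e)$ for the group of parts that forms $e$. Note that $|X_i|\leq\Opt$ for all $i$, and hence $M\leq k\cdot\Opt$.

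A multiset $A$ of positive integers \emph{serves} a set $J\subseteq I$ if every $e\in J$ is assigned a submultiset of $A$ with sum $w(e)$, and items of the same color are assigned disjoint submultisets. In algorithms, this assignment is always given explicitly. The following lemma is the usual cutting procedure for MCIP \cite{CLLJ}, started from $A$.

\begin{lemma}\label{lem:complete}
Suppose that $A$ serves $J$ and has sum at most $W$. Then one can compute in polynomial time a solution $P$ with
\[
|P|\leq |A|+1+\sum_{i=1}^k\max\{0,|X_i\setminus J|-1\}
\qquad\text{and}\qquad |P|\leq|A|+|I\setminus J|\;.
\]
\end{lemma}
\begin{proof}
Start with $A$. If its sum is less than $W$, add one part to make up the difference. We process the colors in turn and only ever subdivide parts, which preserves the groups formed earlier. For color $i$, every item of $J\cap X_i$ receives the pieces of the elements of $A$ assigned to it. The other parts have the same total size as $X_i\setminus J$. Lay them out on a line and cut the line into intervals whose lengths are the items of $X_i\setminus J$. This adds at most $\max\{0,|X_i\setminus J|-1\}$ parts, which gives the first bound. If a part was added at the start, then $X_1\setminus J\neq\emptyset$, so the second bound holds too. \qed
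\end{proof}

\subsection{The Knapsack Savings Algorithm}\label{sec:knapsack}
Like the algorithms in \cite{Woo,ZZJ}, our first algorithm profits from repeated numbers. By Lemma~\ref{lem:complete}, such numbers can be chosen for all $k$ multisets at once, and the only constraint on the choice is their sum.

Let $f(a,j)$ be the number of multisets that contain at least $j$ copies of the integer $a$. For every pair with $j\geq1$ and $f(a,j)\geq1$, we create an \emph{object} $(a,j)$ of weight $a$ and profit $f(a,j)-1$. There are at most $M$ objects and their total profit is at most $M$. Hence the knapsack problem in Algorithm~\ref{alg:knapsack} is solved exactly in polynomial time by dynamic programming over the profits.

\begin{algorithm}[ht]
Compute a set $Z$ of objects of weight at most $W$ and maximum profit\;
Let $A$ be the multiset of weights of $Z$, where $(a,j)$ serves the $j$-th copy of $a$ in every multiset that has one\;
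\textbf{Return} the solution obtained from Lemma~\ref{lem:complete}\;
\caption{Knapsack Savings for MCIP}\label{alg:knapsack}
\end{algorithm}

\begin{lemma}\label{lem:knapsack}
Algorithm~\ref{alg:knapsack} returns at most $\min\{M,\frac{k+1}{2}\Opt\}$ parts.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:complete}, the number of parts is at most $M$ minus the profit of $Z$.

For $p\in P^*$, let $t(p)$ be the number of items $e$ with $P^*(e)=\{p\}$, and let $P'\coloneqq\{p\in P^*\mid t(p)\geq1\}$. Suppose that $P'$ has $\mu_a$ parts of size $a$. Then
\[
\sum_{j=1}^{\mu_a}f(a,j)=\sum_{i=1}^k\min\{\mu_a,\text{ multiplicity of $a$ in $X_i$}\}\geq\sum_{p\in P'\text{ of size }a}t(p)\;.
\]
The pairs $(a,j)$ with $j\leq\mu_a$ have total weight at most $W$. Omitting those with $f(a,j)=0$ only increases the sum of the values $f(a,j)-1$. So the profit of $Z$ is at least $\sum_{p\in P'}(t(p)-1)$.

Charging every item evenly to its parts shows $M\leq\sum_{p\in P^*}\bigl(t(p)+\frac{k-t(p)}2\bigr)$. The number of parts returned is therefore at most
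\[
\sum_{p\in P'}\Bigl(1+\frac{k-t(p)}{2}\Bigr)+\sum_{p\in P^*\setminus P'}\frac k2\leq\frac{k+1}{2}\cdot\Opt\;,
\]
as claimed. \qed
\end{proof}

\section{Layered Greedy Algorithm}\label{sec:greedy}
We now turn to items that consist of several parts of the optimum. Fix integers $d\geq3$ and $\ell\geq2$, and set $L\coloneqq4\ell$. An item $e$ is \emph{simple} if $|P^*(e)|\leq d-1$. Our aim is to express nearly all simple items by identities like \eqref{eq:cycle}.

\begin{definition}[Relations and representations]
A \emph{relation} is a non-empty set $C$ of at most $L$ items such that $\sum_{f\in C}\sigma_fw(f)=0$ for some signs $\sigma_f\in\{-1,1\}$. It is \emph{rainbow} if its items have distinct colors.

A \emph{representation} of an item $e$ is a set $F\subseteq I\setminus\{e\}$ of at most $L$ items, each of size at most $w(e)$, with signs such that $w(e)=\sum_{f\in F}\sigma_fw(f)$. A set $S\subseteq I$ is a \emph{dictionary} for $J\subseteq I$ if every item of $J$ is given a representation contained in $S$, and items of the same color are given disjoint representations.
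\end{definition}

Removing a largest item from a relation leaves a representation of that item. All we need to know about simple items is that they contain many relations.

\begin{lemma}\label{lem:relations}
Let $r\coloneqq d-1$. Every set of more than
\[
\rho\coloneqq120\,\ell^3\,(r\cdot\Opt)^{r/2+2r/\ell}
\]
simple items contains a rainbow relation.
\end{lemma}
The proof is deferred to Appendix~\ref{app:relations}.

A natural way to build a dictionary is to imitate the greedy spanner \cite{ADDJS}: scan the items by increasing size, and add an item to the dictionary whenever it has no available representation. This alone does not suffice. Each dictionary item will cost us many parts (Section~\ref{sec:parts}), and the scan may add all items that are not simple. The algorithm cannot recognize these items. It therefore removes the dictionary and repeats the scan, as in the construction of spanner bundles \cite{KX}. The resulting \emph{layers} are disjoint, so one of the first few is small. Algorithm~\ref{alg:greedy} gives the details; the set $U_i$ holds the dictionary items already used by color $i$.

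\begin{algorithm}[ht]
\KwInput{MCIP instance $X_1,\ldots,X_k$, parameter $L$}
Let $P$ be the output of Algorithm~\ref{alg:knapsack} and set $B_1\gets I$\;
\For{$j=1,\ldots,M$}{
  Set $S_j\gets\emptyset$ and $U_1,\ldots,U_k\gets\emptyset$\;
  \ForEach{$e\in B_j$ in order of non-decreasing size}{
    \eIf{$e$ has a representation $F\subseteq S_j\setminus U_{\chi(e)}$}
      {Give $F$ to $e$ and set $U_{\chi(e)}\gets U_{\chi(e)}\cup F$\;}
      {$S_j\gets S_j\cup\{e\}$\;}
  }
  $B_{j+1}\gets B_j\setminus S_j$\;
  Apply Corollary~\ref{cor:parts} to the dictionary $S_j$ for $B_{j+1}$, and replace $P$ by the result if it has fewer parts\;
}
\textbf{Return} $P$\;
\caption{Layered Greedy for MCIP}\label{alg:greedy}
\end{algorithm}

Using layer $j$ means giving up on the items of $S_1\cup\dots\cup S_j$, so we have to show that few of these are simple. Lemma~\ref{lem:relations} does not apply directly. A layer can contain a relation, because its items may already have been used by the color that needs them. We get around this by sampling colors and discarding the used items, in the manner of Bodwin and Patel's analysis of fault-tolerant spanners \cite{BP}.

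\begin{lemma}\label{lem:layer}
Every layer $S_j$ contains at most $2\sqrt{\rho LM}$ simple items.
\end{lemma}
\begin{proof}
If $\rho>LM$, the bound exceeds $M$. Otherwise, let $\pi\coloneqq\sqrt{\rho/(LM)}\leq1$ and sample every color independently with probability $\pi$. Let $T$ be the set of simple items in $S_j$, and consider the sets $U_i$ at the end of iteration $j$. Define
\[
T'\coloneqq\{f\in T\mid \chi(f)\text{ is sampled, and } f\notin U_i\text{ for all sampled } i\neq\chi(f)\}\;.
\]
There are at most $LM$ pairs $(f,i)$ with $f\in U_i$. If $i\neq\chi(f)$, both colors are sampled with probability $\pi^2$. Hence $\mathbb E|T'|\geq\pi|T|-\pi^2LM$.

Suppose that $T'$ contains a rainbow relation $C$, and let $e$ be the item of $C$ scanned last. The color $\chi(e)$ is sampled and differs from the other colors in $C$. Thus $C\setminus\{e\}$ is disjoint from $U_{\chi(e)}$, and it was an available representation when $e$ was scanned. This contradicts $e\in S_j$.

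By Lemma~\ref{lem:relations}, we always have $|T'|\leq\rho$. It follows that $|T|\leq\rho/\pi+\pi LM=2\sqrt{\rho LM}$. \qed
\end{proof}

\begin{lemma}\label{lem:average}
For every $K\in\{1,\ldots,M\}$, there is an index $j\leq K$ with
\[
|S_j|\leq\frac MK\qquad\text{and}\qquad|I\setminus B_{j+1}|\leq\frac kd\cdot\Opt+2K\sqrt{\rho LM}\;.
\]
\end{lemma}
\begin{proof}
Let $S_j$ be a smallest of the disjoint sets $S_1,\ldots,S_K$. We have $I\setminus B_{j+1}=S_1\cup\dots\cup S_j$. Lemma~\ref{lem:layer} bounds the number of simple items in this union, and \eqref{eq:large} bounds the number of other items. \qed
\end{proof}

\section{From Dictionaries to Parts}\label{sec:parts}
Two things prevent us from passing a dictionary to Lemma~\ref{lem:complete}: representations have negative terms, and the sizes in the dictionary may add up to much more than $W$. We remove the signs in Lemma~\ref{lem:signs} and reduce the sum in Lemma~\ref{lem:mass}. In both steps, the loss is independent of $W$.

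\begin{lemma}\label{lem:signs}
Given a dictionary $S$ for $J$, one can compute in polynomial time a multiset $A$ that serves $J$ and has $O(L^2+L\log M)\cdot|S|$ elements.
\end{lemma}
\begin{proof}
For $f\in S$, let $\theta(f)$ be the largest power of two not exceeding $\max\{1,w(f)/L\}$. Then $w(f)<2L\,\theta(f)$. Store all distinct numbers $w(f)$ and $\theta(f)$, $f\in S$, in a balanced binary search tree. Let $\anc(z)$ be the set of the $O(\log M)$ ancestors of a number $z$, including $z$ itself. The lowest common ancestor of two numbers lies between them.

For $f\in S$, let $A_f$ consist of the following numbers, with zeros omitted:
\begin{enumerate}[label=(\roman*)]
\item $2L^2$ copies of $\theta(f)$;
\item $w(f)$, and the residues $w(f)\bmod\theta$ and $(-w(f))\bmod\theta$ for every power of two $\theta$ with $\theta(f)\leq\theta\leq w(f)$;
\item $|z-w(f)|$ for every $z\in\anc(w(f))$;
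\item $L$ copies of $|\theta(f)-z|$ for every $z\in\anc(\theta(f))$.
\end{enumerate}
The disjoint union $A$ of these multisets has the claimed number of elements. Let $w(e)=\sum_{f\in F}\sigma_fw(f)$ be the representation of some $e\in J$. Since representations of the same color are disjoint, it suffices to assemble $w(e)$ from the multisets $A_f$ with $f\in F$.

Let $g$ be a largest item of $F$, let $\theta\coloneqq\theta(g)$, and let $r_f\coloneqq(\sigma_fw(f))\bmod\theta\in[0,\theta)$. Then $w(e)-\sum_{f\in F}r_f$ is a multiple of $\theta$. It is non-negative: if $\theta=1$, all residues vanish, and otherwise
\[
\sum_{f\in F}r_f<L\theta\leq w(g)\leq w(e)\;.
\]
It is also at most $w(e)\leq L\,w(g)<2L^2\theta$. So we can assemble it from the elements of type (i) in $A_g$.

Now consider a residue $r_f$, and note that $\theta(f)\leq\theta$. If $\theta\leq w(f)$ or $\sigma_f=1$, then $r_f$ is zero or an element of type (ii) in $A_f$. In the remaining case,
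\[
r_f=\theta-w(f)=(\theta-z)+(z-w(f))\;,
\]
where $z$ is the lowest common ancestor of $w(f)$ and $\theta$. Both summands are non-negative. Unless they are zero, the first is of type (iv) in $A_g$ and the second is of type (iii) in $A_f$. As $|F|\leq L$, there are enough copies of type (iv). \qed
\end{proof}

The next step splits numbers into powers of two. Binary splitting is also used for minimum-entropy couplings \cite{Li,Wan}.

\begin{lemma}\label{lem:mass}
Suppose that $A$ serves $J$, with no restriction on the sum of $A$. Let $\lambda\coloneqq1+\lceil\log(n(|A|+1))\rceil$. Then one can compute in polynomial time a solution with at most $(\lambda+1)(|A|+1)+|I\setminus J|$ parts.
\end{lemma}
\begin{proof}
Elements of $A$ larger than $W$ are never used, so we ignore them. Choose a largest item of every multiset, and let $J'$ be $J$ without these items. For every color $i$, the items of $J'\cap X_i$ have total size at most $(1-\frac1n)W$, and
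\begin{equation}\label{eq:dropped}
0\leq|X_i\setminus J'|-1\leq|X_i\setminus J|\;.
\end{equation}

To \emph{split} a number $a\leq W$, we replace it by the at most $\lambda$ powers of two given by its $\lambda$ leading binary digits, and a remainder. The remainder is omitted if it is zero, and it is at most
\begin{equation}\label{eq:remainder}
2^{1-\lambda}a\leq\frac{W}{n(|A|+1)}\;.
\end{equation}
Split all elements of $A$, and let $W'$ be $W$ minus the sum of the remainders. List the resulting powers of two in non-decreasing order, and let $D$ be the longest prefix with sum at most $W'$. If $D$ is the whole list, then $D$ and the remainders serve $J'$.

Otherwise, let $\theta$ be the first power after the prefix. The difference between $W'$ and the sum of $D$ is less than $\theta$. Split this difference, add its powers of two to $D$, and discard its remainder. Now $D$ consists of powers of two that are at most $\theta$. By \eqref{eq:remainder}, its sum lies between $(1-\frac1n)W$ and $W'$.

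We claim that $D$ and the remainders again serve $J'$. Fix a color. Its items require certain remainders, which are all present, and certain powers from the list, whose sum is at most that of $D$. First assign the required powers that belong to the prefix. Then treat the other required powers $\theta'\geq\theta$ one at a time. At that point, the unassigned elements of $D$ sum to at least $\theta'$. Take them in non-increasing order until their sum reaches $\theta'$. Each element taken divides both $\theta'$ and the sum before it, so we reach $\theta'$ exactly. This proves the claim.

In both cases, we have served $J'$ by at most $(\lambda+1)|A|+\lambda$ numbers with sum at most $W$. The first bound of Lemma~\ref{lem:complete} and \eqref{eq:dropped} give the result. \qed
\end{proof}

Applying the two lemmas in sequence gives the conversion used by Algorithm~\ref{alg:greedy}.

\begin{corollary}\label{cor:parts}
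Given a dictionary $S$ for $J$, one can compute in polynomial time a solution with at most $|I\setminus J|+\Lambda\cdot(|S|+1)$ parts, where $\Lambda=O(L^3\log^2M)$.
\end{corollary}

\section{Deriving the Approximation Guarantees}\label{sec:ratio}
We now balance the cost of the dictionary against the number of simple items lost to the layers.

\begin{lemma}\label{lem:ratio}
For all $d\geq3$ and $\ell\geq2$, Algorithm~\ref{alg:greedy} with $L=4\ell$ runs in time $M^{O(\ell)}(\log 2W)^{O(1)}$ and has approximation ratio at most
\[
\frac kd+O_d\bigl(\ell^4\log^2(kn)\bigr)\cdot k\cdot\left(\frac{n^{(d-3)/2+2d/\ell}}{k}\right)^{1/4}.
\]
\end{lemma}
\begin{proof}
Representations are found by enumerating all signed sets of at most $L$ items, which gives the running time.

By Lemma~\ref{lem:knapsack}, the output has at most $M\leq kn$ parts. We may therefore assume $\Opt\leq dn$, since otherwise the ratio is at most $k/d$. We claim that
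\begin{equation}\label{eq:total}
|P|\leq\frac kd\cdot\Opt+O(\ell^3\log^2M)\cdot M^{3/4}\rho^{1/4}\;.
\end{equation}
For $\rho\geq M$, this follows from $|P|\leq M$. For $\rho<M$, apply Lemma~\ref{lem:average} with $K\coloneqq\lceil(M/\rho)^{1/4}\rceil\leq2(M/\rho)^{1/4}$. Corollary~\ref{cor:parts} then gives
\[
|P|-\frac kd\cdot\Opt\leq2K\sqrt{\rho LM}+\Lambda\Bigl(\frac MK+1\Bigr)\leq\bigl(4\sqrt L+2\Lambda\bigr)M^{3/4}\rho^{1/4}\;,
\]
which proves \eqref{eq:total}. Finally, $M\leq k\cdot\Opt$, and $\Opt\leq dn$ implies
\[
\rho\leq O_d(\ell^3)\cdot n^{(d-3)/2+2d/\ell}\cdot\Opt\;.
\]
Substituting both bounds into \eqref{eq:total} gives the stated ratio. \qed
\end{proof}

\begin{proofof}{Theorem~\ref{thm:upper}}
Part (a) is Lemma~\ref{lem:knapsack}. For part (b), choose a constant $\ell\geq 2$ such that $\gamma'\coloneqq\frac{d-3}{2}+\frac{2d}{\ell}<\gamma$. Since $n\leq k^{1/\gamma}$, the second term in Lemma~\ref{lem:ratio} is $O\bigl(k^{1-(1-\gamma'/\gamma)/4}\log^2k\bigr)$. Hence we can take $c\coloneqq(1-\gamma'/\gamma)/5$.
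\end{proofof}

\begin{remark}
With $d=3$ and $\ell=\lceil\log 4n\rceil$, Lemma~\ref{lem:ratio} gives the ratio $\frac k3+O(k^{3/4}\log^6(kn))$ in quasi-polynomial time. This is $(\frac13+o(1))k$ as soon as $k\geq\log^{25}n$.
\end{remark}

\section{Matching Lower Bounds}\label{sec:lower}
This section proves Theorem~\ref{thm:lower}. We construct instances whose items are sums of about $d$ common parts, but look like independent random numbers. Truly random items need almost one part each, so a good approximation algorithm would tell the two apart. Pseudorandomness is used in the same way to show that circuit minimization is hard \cite{KC}.

\begin{definition}[Sparse LPN]\label{def:slpn}
Let $d\geq3$ be an integer and $\beta\in(0,1)$ rational. Let $H$ be a matrix with $\lceil N^{1+\beta}\rceil$ independent rows, each uniform among the vectors in $\{0,1\}^N$ with $d$ ones. Let $x$ and $u$ be uniform bit vectors, and let $\xi$ have independent bits that equal one with probability $\eta\coloneqq N^{-\beta}$. For an algorithm $\mathcal D$ and fixed $H$, set
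\[
\adv_{\mathcal D}(H)\coloneqq\Pr[\mathcal D(H,(Hx+\xi)\bmod2)=1]-\Pr[\mathcal D(H,u)=1]\;.
\]
The hypothesis $\SLPN(d,\beta)$ states that $\Pr_H[\adv_{\mathcal D}(H)\geq N^{-c}]\to0$ as $N\to\infty$, for every randomized polynomial-time $\mathcal D$ and every constant $c$.
\end{definition}
As usual, a vanishing fraction of matrices is exempt, because $H$ has short linear dependencies with inverse polynomial probability.

Fix a rational $\epsilon\in(0,\frac14]$, and set $m\coloneqq N\lceil\log N\rceil^2$ and $n\coloneqq m+1$. Let $k$ be either a constant or $\lceil n^\gamma\rceil$ with $\gamma<\beta$; by increasing $\gamma$ slightly, we may take it to be rational. Set
\[
b\coloneqq\Bigl\lceil\frac{2k}{\epsilon}\Bigr\rceil\cdot\lceil\log n\rceil\;,\qquad q\coloneqq2^b\;,\qquad W\coloneqq5dqm\;.
\]
For large $N$, we have $km\leq N^{1+\beta}$ and $b\leq N$, and moreover $\eta b\to0$. From now on, we keep only the first $km$ rows of $H$ and divide them into $k$ blocks of $m$ rows.

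A vector $y\in\{0,\ldots,q-1\}^{km}$ defines an instance $\mathcal I(y)$ as follows. The multiset $X_i$ has an item of size $y_e+2dq$ for every row $e$ of block $i$. These items sum to less than $W$, and one further \emph{filler} item brings the sum to $W$.

\begin{lemma}\label{lem:random}
If $y$ is uniform, then $\Opt(\mathcal I(y))>(1-\epsilon)km$ with probability $1-o(1)$.
\end{lemma}
\begin{proof}
Let $s\coloneqq\lfloor(1-\epsilon)km\rfloor$. Pad a solution with at most $s$ parts by parts of size zero until it has exactly $s$. There are $n^{ks}$ ways to assign every part to one item of each color. For a fixed assignment, the item sizes are linear functions of the $s$ part sizes. So $y$ lies in a fixed real affine subspace of dimension at most $s$. The points of this subspace are determined by some $s$ coordinates, and hence it contains at most $q^s$ of the $q^{km}$ possible vectors. Since $q^\epsilon\geq n^{2k}$, a solution with at most $s$ parts exists with probability at most
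\[
n^{ks}q^{-\epsilon km}\leq\bigl(n^kq^{-\epsilon}\bigr)^{km}\leq n^{-k^2m}\;,
\]
which tends to zero. \qed
\end{proof}

For the second distribution, take independent copies $x^{(j)},\xi^{(j)}$, $0\leq j<b$, of the vectors in Definition~\ref{def:slpn}. Computing over the integers, define the \emph{planted} vector
\[
y\coloneqq(H\bar x+\bar\xi)\bmod q\;,\qquad\text{where}\quad\bar x\coloneqq\sum_{j<b}2^jx^{(j)}\;,\quad\bar\xi\coloneqq\sum_{j<b}2^j\xi^{(j)}\;.
\]
Spending a separate part on the reduction modulo $q$ would spoil the constant $\frac1d$. We avoid this by providing two versions of every variable.

\begin{lemma}\label{lem:planted}
If $y$ is planted, then $\Opt(\mathcal I(y))\leq(1+\epsilon)dm$ with probability $1-o(1)$ over $H$, $\bar x$ and $\bar\xi$.
\end{lemma}
\begin{proof}
Identify a row $e$ with its set of $d$ variables, and let $c_e\coloneqq\lfloor(H\bar x+\bar\xi)_e/q\rfloor\in\{0,\ldots,d\}$. Then
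\begin{equation}\label{eq:planted}
y_e+2dq=\sum_{v\in e}(\bar x_v+q)+(d-c_e)q+\bar\xi_e\;.
\end{equation}
We use $2N+b$ \emph{types} of parts. Each variable $v$ has a low type of size $\bar x_v+q$ and a high type of size $\bar x_v+2q$. Each digit $j<b$ has a type of size $2^j$. Row $e$ requests the high type for its first $d-c_e$ variables, the low type for its other variables, and the type of every non-zero digit of $\bar\xi_e$. By \eqref{eq:planted}, the requested sizes add up to the item of $e$.

Condition on $\bar x$. The requests of different rows are then independent and identically distributed. If $\pi_t$ is the probability that a row requests type $t$, then $\sum_t\pi_t=d+\eta b$. The number $Z$ of requests for $t$ in one block is binomial with mean $m\pi_t$. For $a\geq0$, Markov's inequality applied to $(1+\frac\epsilon2)^Z$ gives the Chernoff bound
\[
\Pr\bigl[Z>(1+\tfrac\epsilon2)m\pi_t+a\bigr]\leq(1+\tfrac\epsilon2)^{-a}\;.
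\]
For a suitable $a=O_\epsilon(\log N)$, with probability $1-o(1)$ none of these $k(2N+b)$ events occurs. In that case, let $A$ contain $\lfloor(1+\frac\epsilon2)m\pi_t+a\rfloor$ parts of each type $t$. Then $A$ serves all items except the fillers, and for large $N$,
\[
|A|\leq(1+\tfrac\epsilon2)(d+\eta b)m+(2N+b)a\leq(1+\epsilon)dm-1\;.
\]
Every element of $A$ is at most $3q$, so the sum of $A$ is at most $W$. The first bound of Lemma~\ref{lem:complete} gives a solution with at most $|A|+1$ parts. \qed
\end{proof}

It remains to show that the planted vector looks uniform. We do this one binary digit at a time, as in the reduction from LPN modulo $2$ to LPN modulo $2^b$ of Liu, Wang, Yang and Yu \cite{LWYY}.

\begin{proofof}{Theorem~\ref{thm:lower}}
Since $\epsilon$ is arbitrary, it suffices to rule out an algorithm that achieves the ratio $(1-2\epsilon)\frac kd$ with probability at least $\frac23$. Given such an algorithm, let the test $\mathcal T(y)$ run it on $\mathcal I(y)$ and accept if it returns a solution with at most $(1-\epsilon)km$ parts. By Lemma~\ref{lem:random}, a uniform $y$ is accepted with probability $o(1)$. We have $(1-2\epsilon)(1+\epsilon)<1-\epsilon$. So Lemma~\ref{lem:planted} and Markov's inequality show that, for a $1-o(1)$ fraction of the matrices $H$, the planted vector is accepted with probability at least $\frac23-o(1)$. Fix such a matrix.

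Let $u$ be uniform in $\{0,\ldots,q-1\}^{km}$. For $0\leq j\leq b$, define
\[
V_j\coloneqq\sum_{i<j}2^i\bigl(Hx^{(i)}+\xi^{(i)}\bigr)\;,\qquad Y_j\coloneqq(V_j+2^ju)\bmod q\;.
\]
Then $Y_0$ is uniform and $Y_b$ is planted. On input $(H,z)$, the distinguisher $\mathcal D$ keeps the first $km$ rows, picks $j\in\{0,\ldots,b-1\}$ uniformly, samples\footnote{The noise bits can be sampled up to an exponentially small error, which we ignore.} $V_j$ and $u$, and outputs
\[
\mathcal T\bigl((V_j+2^j(z+2u))\bmod q\bigr)\;.
\]
If $z$ is a uniform bit vector, then $z+2u$ is uniform modulo $q$, and the argument of $\mathcal T$ is distributed as $Y_j$. If $z=(Hx+\xi)\bmod2$, then $z$ differs from the integer vector $Hx+\xi$ by an even vector. This difference only shifts the uniform vector $u$, so the argument is distributed as $Y_{j+1}$. The sum over $j$ telescopes, and for large $N$,
\[
\adv_{\mathcal D}(H)=\frac{\Pr[\mathcal T(Y_b)=1]-\Pr[\mathcal T(Y_0)=1]}{b}\geq\frac1{2b}\geq N^{-2}\;.
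\]
This contradicts $\SLPN(d,\beta)$.
\end{proofof}

\begin{remark}
For fixed $k$, we have $b=O(\log N)$, so Theorem~\ref{thm:lower} holds even if the numbers are written in unary. In this case our bounds agree only up to a constant factor: under $\SLPN(3,\beta)$, the best ratio lies between $\frac k3$ and $\frac{k+1}2$. We do not close this gap, and we do not know whether a lower bound of $\Omega(k)$ follows from $\mathrm P\neq\mathrm{NP}$ alone.
\end{remark}

\newpage
\appendix
\renewcommand{\theHsection}{appendix.\thesection}

\section{Rainbow Closed Walks}\label{app:walks}
Janzer \cite{Jan} showed that dense properly edge-colored graphs have short rainbow cycles. We need a variant in which an edge may carry several colors. Its proof is the weighted count of closed walks due to Janzer and Sudakov \cite{JS} and to Kim, Lee, Liu and Tran \cite{KLLT}.

\begin{lemma}\label{lem:walk}
Let $\ell\geq2$, and let $G$ be a loopless multigraph on $\nu$ vertices. Suppose that every edge carries at most $s$ colors, and that every color appears on at most $s$ edges at each vertex. If $G$ has more than $2s^2\ell^2\nu^{1+1/\ell}$ edges, then it has a closed walk of length $2\ell$ in which no two steps share a color.
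\end{lemma}
\begin{proof}
By repeatedly deleting vertices of small degree, pass to a non-empty subgraph with minimum degree $\delta>2s^2\ell^2\nu^{1/\ell}$. Give every edge $uv$ of this subgraph the weight $(\deg u\deg v)^{-1/2}$. Let $Q$ be the weighted adjacency matrix, and let $Q_c$ be that of the edges carrying color $c$. The weight of a walk is the product of its edge weights, so the closed walks of length $2\ell$ have total weight $\tr Q^{2\ell}$.

For every vector $z$, the Cauchy--Schwarz inequality gives
\[
\sum_c\|Q_cz\|_2^2\leq s^2\sum_v\;\sum_{\text{edges }uv}\frac{z_v^2}{\deg u\deg v}\leq\frac{s^2}{\delta}\|z\|_2^2\;.
\]
Thus all eigenvalues of $\sum_cQ_c^2$ are at most $s^2/\delta$.

Fix two of the $2\ell$ steps. The closed walks in which both steps carry color $c$ have total weight $\tr(Q_cQ^aQ_cQ^{a'})$, where $a,a'\geq0$ depend on the two positions and $a+a'=2\ell-2$. Write $Q_c=(q_{ij})$ in an orthonormal eigenbasis of $Q$ with eigenvalues $\lambda_i$. By the weighted AM--GM inequality and $q_{ij}=q_{ji}$,
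\[
\tr(Q_cQ^aQ_cQ^{a'})=\sum_{i,j}q_{ij}^2\lambda_j^a\lambda_i^{a'}\leq\sum_{i,j}q_{ij}^2\lambda_i^{2\ell-2}=\tr(Q_c^2Q^{2\ell-2})\;.
\]
As $Q^{2\ell-2}$ is positive semidefinite, the sum over all colors is at most $\frac{s^2}{\delta}\tr Q^{2\ell-2}$. There are at most $2\ell^2$ pairs of steps. If every closed walk of length $2\ell$ repeated a color, we would therefore have
\[
\tr Q^{2\ell}\leq\frac{2s^2\ell^2}{\delta}\tr Q^{2\ell-2}\leq\frac{2s^2\ell^2\nu^{1/\ell}}{\delta}\bigl(\tr Q^{2\ell}\bigr)^{1-1/\ell}<\bigl(\tr Q^{2\ell}\bigr)^{1-1/\ell}\;,
\]
where the second step is H\"older's inequality. But the vector $(\sqrt{\deg v})_v$ is an eigenvector of $Q$ with eigenvalue $1$. So $\tr Q^{2\ell}\geq1$, a contradiction. \qed
\end{proof}

\section{Proof of Lemma~\ref{lem:relations}}\label{app:relations}
We translate relations into closed walks in an auxiliary graph, as Naor and Verstra\"ete \cite{NV} did for linear dependencies among sparse vectors. In addition, we keep track of the colors.

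\begin{proofof}{Lemma~\ref{lem:relations}}
Give every part of $P^*$ its own $r-1$ dummy parts of size zero. This yields a ground set $\Omega$ with $R\coloneqq r\cdot\Opt\geq2$ elements. For a simple item $e$, extend $P^*(e)$ to a set $\Omega(e)$ of exactly $r$ elements, using dummies of one of its parts. Write $w(U)$ for the total size of $U\subseteq\Omega$. Then $w(\Omega(e))=w(e)$, and items of the same color have disjoint sets. Put
\[
h\coloneqq\lfloor r/2\rfloor\geq1\;,\qquad\kappa\coloneqq R^{r/\ell}\;,\qquad\tau\coloneqq\lceil9\ell^2\kappa\rceil\leq10\ell^2\kappa\;,
\]
and consider a set of $t>\rho=120\ell^3\kappa^2R^{r/2}$ simple items.

In each of three cases, we build a bipartite multigraph on $\nu\leq R^r$ vertices, with a value $\varphi(v)$ at every vertex. Every edge $uv$ is labeled with one item or with two items of different colors. It carries their colors, and $\varphi(u)+\varphi(v)$ is a signed sum of their sizes. Along a closed walk of length $2\ell$, the alternating sum of the numbers $\varphi(u)+\varphi(v)$ vanishes. If no two steps share a color, the labels therefore form a rainbow relation with at most $4\ell$ items. By Lemma~\ref{lem:walk}, it suffices to check that there are more than $2s^2\ell^2\kappa\nu$ edges.

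\emph{Case 1: $r=2h$.} Both sides of the graph consist of the $h$-subsets of $\Omega$, with $\varphi=w$. Every item $e$ becomes one edge between two complementary halves of $\Omega(e)$. Edges with a common vertex have different colors, so we can take $s=1$. Since $\nu\leq2R^h$, we have $t>2\ell^2\kappa\nu$.

Now let $r=2h+1$. As long as some $(h+1)$-set $K$ is contained in $\Omega(e)$ for $\tau$ of the remaining items, remove $\tau$ such items and call $K$ their \emph{core}.

\emph{Case 2: at least $t/2$ items are removed.} The left vertices are the distinct cores and the right vertices are the $h$-subsets of $\Omega$, again with $\varphi=w$. A removed item $e$ with core $K$ becomes an edge between $K$ and $\Omega(e)\setminus K$. As before, $s=1$. We have $\nu\leq R^{h+1}+R^h\leq R^r$, and also $\nu\leq t/\tau+R^h\leq2t/\tau$. So the number of edges is at least $t/2\geq\tau\nu/4>2\ell^2\kappa\nu$.

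\emph{Case 3: more than $t/2$ items remain.} For every remaining item $e$, divide $\Omega(e)$ into one element $z(e)$ and two $h$-sets $\Omega_1(e)$ and $\Omega_2(e)$. Both sides of the graph consist of the ordered pairs of $h$-subsets of $\Omega$, with $\varphi(U,U')\coloneqq w(U)-w(U')$. Thus $\nu\leq2R^{2h}\leq R^r$. Every ordered pair $(e,e')$ of distinct remaining items with $z(e)=z(e')$ becomes an edge from $(\Omega_1(e),\Omega_1(e'))$ on the left to $(\Omega_2(e),\Omega_2(e'))$ on the right. The two items have different colors, and the values of the endpoints add up to $w(e)-w(e')$.

Fix a vertex $(U,U')$ and a color $c$, and consider the edges $(e,e')$ at this vertex with $\chi(e)=c$. The item $e$ is determined, because $U\subseteq\Omega(e)$. The set $\Omega(e')$ contains the $(h+1)$-set $U'\cup\{z(e)\}$, which leaves fewer than $\tau$ choices for $e'$. The edges with $\chi(e')=c$ are counted in the same way, so we can take $s=2\tau$.

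By convexity and $t\geq4R$, the number of edges is at least
\[
\frac{(t/2)^2}{R}-\frac t2\geq\frac{t^2}{8R}>1800\,\ell^6\kappa^4R^{2h}\;.
\]
On the other hand, $2s^2\ell^2\kappa\nu\leq16\,\tau^2\ell^2\kappa R^{2h}\leq1600\,\ell^6\kappa^3R^{2h}$. Hence Lemma~\ref{lem:walk} applies in this case too.
\end{proofof}

\end{document}
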